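\documentclass[12pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Aut{{\sf Aut}}
\newcommand\PSL{{\sf PSL}}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\calL{{\mathcal L}}
\newcommand\calZ{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Finite graphs with prescribed girth and symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The girths of the finite graphs of any given symmetry type, with all valencies at least three, are determined up to finitely many values. Every sufficiently large even integer occurs, and so does every sufficiently large odd integer unless all finite graphs of the type are bipartite. In particular, there are cubic $5$-arc-transitive graphs and tetravalent $7$-arc-transitive graphs of every sufficiently large girth.
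\end{abstract}

\section{Introduction}

Girth and symmetry have been linked since Tutte \cite{Tutte} proved that a finite cubic $s$-arc-transitive graph has girth at least $2s-2$. Such a graph has $s\leq 5$, and its automorphism group is of one of seven types, distinguished by the amalgam of a vertex stabiliser and an edge stabiliser \cite{CL,DM}. Goldschmidt \cite{Gold} found the fifteen corresponding types of cubic semisymmetric graphs. For larger valency the greatest possible value of $s$ is $7$, by a theorem of Weiss \cite{Weiss}.

More generally, the \emph{symmetry type} of a connected graph is the action on its universal covering tree obtained by lifting its full automorphism group (see Section~\ref{sec:prelim}). The type determines the valencies, the stabilisers and all transitivity properties on arcs. We are concerned with the problem of deciding which girths occur for the finite graphs of a given type. Taking covers easily makes the girth large, but it does not make the girth equal to a specified number. Small girth is very restrictive. For example, Conder and Nedela \cite{CN1} showed that only finitely many connected finite cubic $3$-arc-transitive graphs have girth at most $9$.

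Without symmetry conditions the existence problem was solved by Sachs \cite{Sachs}. Nedela and \v{S}koviera \cite{NS} used regular maps to obtain arc-transitive graphs of given valency and girth, and Jajcay and \v{S}ir\'a\v{n} \cite{JS} gave further vertex-transitive constructions. Swartz \cite{Sw1,Sw2} constructed $2$-arc-transitive polygonal graphs of arbitrary girth. Recently Barbieri and Zozaya \cite{BZ}, in a study of the same problem for cubic vertex-transitive graphs, found tetravalent locally imprimitive arc-transitive graphs of every girth with vertex stabilisers of order at least $8$. Each of these constructions is tied to particular stabilisers. We solve the problem for all types, apart from finitely many girths for each type.

Call a positive integer \emph{admissible} for a graph $\Sigma$ if it is even or $\Sigma$ is not bipartite. The length of a cycle in a cover of $\Sigma$ is necessarily admissible.

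\begin{theorem}\label{thm:main}
Let $\Sigma$ be a finite connected graph with all valencies at least $3$, and let $G\leq\Aut(\Sigma)$. Then for every sufficiently large admissible integer $g$, there are infinitely many finite connected regular covers $\Ga$ of $\Sigma$ such that $\Ga$ has girth exactly $g$ and $\Aut(\Ga)$ is the lift of $G$.
\end{theorem}

The covers have the same type as the action of $G$ on $\Sigma$. Thus one non-bipartite example of a type yields examples of every large girth. For the classical families we obtain the following.

\begin{theorem}\label{thm:types}
For every sufficiently large integer $g$, there are infinitely many finite connected graphs of girth $g$ of each of the following kinds:
\begin{itemize}
\item[(a)] cubic arc-transitive graphs of each of the seven types, and in particular cubic $5$-arc-transitive graphs;
\item[(b)] tetravalent $7$-arc-transitive graphs;
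\item[(c)] tetravalent half-arc-transitive graphs;
\item[(d)] provided $g$ is even, cubic semisymmetric graphs of each of the fifteen types.
\end{itemize}
\end{theorem}

The proviso in (d) is needed because semisymmetric graphs are bipartite. In fact we can prescribe the lengths of all the short cycles.

\begin{theorem}\label{thm:spectrum}
Let $\Sigma$ and $G$ be as in Theorem~{\rm\ref{thm:main}}. There is a constant $g_0$ with the following property. If $g\geq g_0$ and $S$ is a set of admissible integers with $g\in S\subseteq[g,5g/3]$, then there are infinitely many finite connected regular covers $\Ga$ of $\Sigma$ such that
\begin{itemize}
\item[(a)] the cycle lengths of $\Ga$ not exceeding $5g/3$ are precisely the elements of $S$;
\item[(b)] $\Aut(\Ga)$ is the lift of $G$;
\item[(c)] for each $h\in S$, $\Aut(\Ga)$ acts regularly on the cycles of length $h$.
\end{itemize}
\end{theorem}

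To prove these results we choose a family of periodic lines in the covering tree (Construction~\ref{cons:lines}), and roll each line up into a cycle. The lines are mostly random, so that any two have only a short intersection (Corollary~\ref{cor:repeats}). Three marked segments in each period prevent the family from having unwanted symmetries (Proposition~\ref{prop:rigid}). Small cancellation theory then identifies the short cycles of the resulting infinite graph (Proposition~\ref{prop:infinite}), and the theorems of Wise \cite{Wise} and Agol \cite{Agol} supply its finite quotients (Construction~\ref{cons:graphs}).

Several of the ingredients have precedents. Residual finiteness is used to control girth in \cite{BZ,NS}, and it is a familiar principle that random words have small cancellation. Covers with a prescribed automorphism group, without a prescribed girth, were studied by Poto\v{c}nik and Spiga \cite{PS}. Rigid patterns of lines in trees appear in work of Cashen and Macura \cite{CM}, and Lemma~\ref{lem:closure} is a version for arcs of the closure property in \cite{BEW}.

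Our constant $g_0$ depends on $\Sigma$, and the method says nothing about small girths.

\begin{question}
What is the exact set of girths of finite cubic $5$-arc-transitive graphs?
\end{question}

\section{Preliminary graph definitions}\label{sec:prelim}

Graphs are simple and undirected, and groups act on the left. An \emph{$s$-arc} is a walk $(v_0,\ldots,v_s)$ with $v_{i-1}\neq v_{i+1}$ for $0<i<s$. By an \emph{arc} we mean an $s$-arc for some $s\geq1$, and we call $s$ its \emph{length}. A $1$-arc is a \emph{dart}. In a tree, a \emph{line} is a two-way infinite path. The \emph{half-tree beyond} an arc is the component containing its last vertex when its last edge is deleted.

For the rest of the paper $\Sigma$ and $G$ are as in Theorem~\ref{thm:main}. Let $T$ be the universal covering tree of $\Sigma$, let $F$ be the group of covering transformations, and let $\La\leq\Aut(T)$ consist of all lifts of elements of $G$. Then $F$ is a finitely generated free group acting freely on $T$, and
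$$T/F=\Sigma,\qquad F\trianglelefteq\La,\qquad \La/F\cong G.$$
The action of $\La$ on $T$, up to isomorphism, is the \emph{type} of $(\Sigma,G)$. The vertex and edge stabilisers in $\La$ map isomorphically onto those in $G$. Also $G$ is transitive on the $s$-arcs of $\Sigma$ if and only if $\La$ is transitive on those of $T$.

If $K\leq F$ is normal in $\La$, then $T/K$ is a connected regular cover of $\Sigma$, and $\La/K$ acts faithfully on it. This group is the \emph{lift} of $G$. The pair $(T/K,\La/K)$ has the same type as $(\Sigma,G)$.

\begin{lemma}\label{lem:connect}
Let $\beta$ and $\gamma$ be arcs of $T$. Then there are arcs which begin with $\beta$ and end with an $F$-image of $\gamma$. Their lengths include all sufficiently large integers if $\Sigma$ is not bipartite, and all sufficiently large integers of one parity if $\Sigma$ is bipartite.
\end{lemma}

\begin{proof}
Let $D$ be the digraph on the darts of $\Sigma$ in which $(u,v)\to(v,w)$ whenever $w\neq u$. At a vertex of valency $d\geq3$, these transitions form a complete bipartite graph $K_{d,d}$ with a perfect matching removed, which is connected. Hence $D$ is weakly connected. Giving each such transition weight $1/(d-1)$ yields a doubly stochastic matrix, so no transition leaves a strong component. Thus $D$ is strongly connected.

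Let $p$ be the period of $D$, and label the darts by elements of $\mathbb{Z}/p\mathbb{Z}$ so that each transition adds $1$. Two darts leaving a vertex $v$ have a common predecessor, and so have the same label $c(v)$. For adjacent $u,v$ we now have both $c(v)=c(u)+1$ and $c(u)=c(v)+1$. Hence $p\leq2$, with equality precisely when $\Sigma$ is bipartite.

Consequently there are walks in $D$ between any two given darts of all large lengths in some residue class modulo $p$. Apply this to the projections of the last dart of $\beta$ and the first dart of $\gamma$, and lift to $T$.
\end{proof}

\section{Small cancellation groups}

Let $R$ be a finite set of nonempty cyclically reduced words in a finite alphabet $E$ and its inverses, closed under inversion and cyclic permutation. It satisfies $C'(1/6)$ if any common initial segment of two distinct elements of $R$ is shorter than one sixth of each of them. We need two known results about the group $H=\la E\mid R\ra$.

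\begin{theorem}\label{thm:sc}
Suppose that $R$ satisfies $C'(1/6)$ and that its elements have length at least $g$.
\begin{itemize}
\item[(a)] Let $W$ be a nonempty cyclically reduced word which is trivial in $H$. Then some cyclic permutation of $W$ contains more than half of an element of $R$. Moreover, either $W\in R$ or $W$ has length greater than $5g/3$.
\item[(b)] The group $H$ is residually finite.
\end{itemize}
\end{theorem}

Part (a) is contained in Greendlinger's Lemma \cite[Theorem V.4.5]{LS}. If $W\notin R$, that lemma gives disjoint subwords of a cyclic permutation of $W$, each exceeding a specified fraction of an element of $R$, and in every case the fractions sum to at least $5/6+5/6$. For (b), the group $H$ is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex \cite{Wise}. It is therefore virtually special \cite[Theorem 1.1]{Agol}, and hence residually finite \cite{HW}.

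\section{The group $\La$}\label{sec:group}

\begin{lemma}\label{lem:alpha}
There is an arc $\alpha$ of $T$ whose pointwise stabiliser in $\La$ is trivial.
\end{lemma}

\begin{proof}
Choose an arc $\alpha$ whose pointwise stabiliser $B$ has least order. Then $B$ fixes every arc beginning with $\alpha$, and so fixes the half-tree beyond $\alpha$ pointwise. This half-tree contains balls of every radius, and hence projects onto $\Sigma$. Thus $B$ acts trivially on $\Sigma$, that is, $B\leq F$. Since $F$ acts freely, $B=1$.
\end{proof}

We fix such an arc $\alpha$, and denote its length by $a$.

\begin{lemma}\label{lem:closure}
There is an integer $r$ such that, if $\sigma\in\Aut(T)$ maps every $r$-arc to an arc in the same $\La$-orbit, then $\sigma\in\La$.
\end{lemma}

\begin{proof}
Let $X$ be a finite inverse-closed generating set for $F$, and let $f\in X$. Every half-tree has more than one end, so we may extend $\alpha$ and $f\alpha$ to arcs such that the half-trees beyond them are disjoint. By Lemma~\ref{lem:connect} we may extend them further, to arcs $\gamma_1$ and $\gamma_2$ ending with $F$-images $\alpha_1$ and $\alpha_2$ of $\alpha$ inside these half-trees. The arc $\gamma_3$ joining the last vertices of $\gamma_1$ and $\gamma_2$ contains all vertices of $\alpha_1$ and $\alpha_2$. Choose $r$ at least as large as the lengths of $\gamma_1,\gamma_2,\gamma_3$, for every $f\in X$.

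Let $\sigma$ be as in the statement. It preserves the $\La$-orbits on shorter arcs too, since these extend to $r$-arcs. Multiplying by an element of $\La$, we may therefore assume that $\sigma$ fixes $\alpha$. On any arc of length at most $r$, the map $\sigma$ agrees with an element of $\La$. If that arc contains the vertices of an image of $\alpha$ fixed by $\sigma$, then this element is trivial by Lemma~\ref{lem:alpha}.

Applying this observation to $\gamma_1,\gamma_3,\gamma_2$ in turn shows that $\sigma$ fixes $f\alpha$ for all $f\in X$. Applying it to the $F$-images of these arcs shows, by induction on word length, that $\sigma$ fixes $f\alpha$ for all $f\in F$. Every half-tree contains such an arc, so every vertex lies on the path between two fixed vertices. Hence $\sigma=1$.
\end{proof}

\begin{definition}
Let $\calZ$ be the set of $z\in F\setminus\{1\}$ for which some arc of $T$ begins with $\alpha$ and ends with $z\alpha$. This arc is unique. We denote it by $P(z)$ and write its length as $|z|+a$.
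\end{definition}

If $z,z'\in\calZ$, then $P(z)$ ends with $z\alpha$ and $zP(z')$ begins with $z\alpha$. As $a\geq1$, together they form an arc. Hence
\begin{equation}\label{eq:add}
zz'\in\calZ,\qquad P(zz')=P(z)\cup zP(z'),\qquad |zz'|=|z|+|z'|.
\end{equation}
In particular $\bigcup_{j\in\mathbb Z}z^jP(z)$ is a line, called the \emph{axis} of $z$, along which $z$ translates by $|z|$. The number $|z|$ is the length of a closed walk in $\Sigma$, so it is admissible. By Lemma~\ref{lem:connect}, every sufficiently large admissible integer occurs in this way.

\begin{lemma}\label{lem:letters}
The following hold, with $r$ as in Lemma~{\rm\ref{lem:closure}}.
\begin{itemize}
\item[(a)] There are $x,y\in\calZ$ with $|x|=|y|=\ell\geq a$ such that $P(x)$ and $P(y)$ lie in different $\La$-orbits.
\item[(b)] There is a finite set $U\subseteq\calZ$ such that every admissible integer is congruent modulo $\ell$ to $|u|$ for some $u\in U$, and each $P(u)$ with $u\in U$ contains an $F$-image of every $r$-arc of $T$.
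\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:connect} there are $x_0,y_0\in\calZ$ with $|x_0|\geq a$ such that $P(x_0)$ and $P(y_0)$ continue $\alpha$ along different edges. Put $x=x_0y_0$ and $y=y_0x_0$. Then $|x|=|y|$ and $P(x)\neq P(y)$. An element of $\La$ mapping $P(x)$ to $P(y)$ would fix $\alpha$ and so be trivial, which is impossible.

(b) There are finitely many $F$-orbits on $r$-arcs. Repeated use of Lemma~\ref{lem:connect} gives $u_0\in\calZ$ such that $P(u_0)$ contains a member of each. Now choose one element of $u_0\calZ$ for each residue class containing admissible integers.
\end{proof}

\section{The family of lines}

The objects $\alpha,r,x,y,\ell,U$ depend only on $\Sigma$ and $G$. From now on $g$ is sufficiently large in terms of them, and $S$ is a set of admissible integers with $g\in S\subseteq[g,5g/3]$. Put
$$m=\lfloor g^{1/2}\rfloor,\qquad k=\lfloor g^{1/4}\rfloor.$$

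\begin{construction}\label{cons:lines}
For each $h\in S$, write $h=n_h\ell+|u_h|$ with $u_h\in U$. Choose \emph{letters} $z_{h,t}\in\{x,y\}$ for $1\leq t\leq n_h$, subject to the following condition, where $q=\lfloor n_g/4\rfloor$:
\begin{equation}\label{eq:runs}
z_{g,t}=x\quad\text{whenever } jq<t\leq jq+jm \text{ for some } j\in\{1,2,3\}.
\end{equation}
The letters not specified by \eqref{eq:runs} are called \emph{free}. Set
$$w_h=z_{h,1}z_{h,2}\cdots z_{h,n_h}u_h.$$
By \eqref{eq:add}, $w_h\in\calZ$ and $|w_h|=h$. Let $A_h$ be the axis of $w_h$, let $\calL_h=\{\lambda A_h\mid\lambda\in\La\}$, and let $\calL=\bigcup_{h\in S}\calL_h$.
\end{construction}

Number the vertices of $A_h$ as $v_{h,i}$, $i\in\mathbb Z$, so that $\alpha=(v_{h,0},\ldots,v_{h,a})$. The \emph{block} of the letter $z_{h,t}$ is the arc
$$B_{h,t}=z_{h,1}\cdots z_{h,t-1}P(z_{h,t})=(v_{h,i})_{(t-1)\ell\leq i\leq t\ell+a}.$$
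We also regard its translates under $\la w_h\ra$ as blocks of that letter. Each block has length at most $2\ell$, and its set of indices does not depend on the choice of letters.

The union of the blocks of a maximal sequence of consecutive free letters in $w_h$, or a $\la w_h\ra$-translate of such a union, is a \emph{stretch}. Similarly, the $jm$ letters in \eqref{eq:runs} give the \emph{runs of kind $j$} on $A_g$, each of length $jm\ell+a$. Two successive stretches on $A_h$ are joined either by a run or by an image of $P(u_h)$. Every stretch contains at least $q-3m$ blocks.

\begin{definition}
A path $J$ in $A_h$ is a \emph{repeat} if $\lambda J\subseteq A_{h'}$ for some $h'\in S$ and $\lambda\in\La$ such that $h'\neq h$ or $\lambda\notin\la w_h\ra$.
\end{definition}

\begin{lemma}\label{lem:random}
The free letters can be chosen so that no repeat contains $k$ consecutive blocks of a stretch.
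\end{lemma}

\begin{proof}
Choose the free letters independently and uniformly from $\{x,y\}$. Suppose that the union $J$ of $k$ consecutive blocks of a stretch on $A_h$ is a repeat, with $\lambda$ and $h'$ as in the definition. Translating by $w_h$, we may assume that these blocks are among the $B_{h,t}$. There are $\epsilon\in\{1,-1\}$ and $c\in\mathbb Z$ such that
$$\lambda v_{h,i}=v_{h',\epsilon i+c}\quad\text{for all } v_{h,i}\in J,$$
and multiplying $\lambda$ by a power of $w_{h'}$ we may assume that $|c|\leq h'/2$.

Suppose that $h'=h$ and $\epsilon=1$. Then $c\neq0$, because $J$ contains an image of $\alpha$ and $\lambda\neq1$. If $|c|<3\ell$, replace $\lambda$ by $\lambda^j$ and $c$ by $jc$, where $3\ell\leq j|c|<6\ell$. The displayed formula remains valid after deleting six blocks from each end of $J$.

In every case, therefore, there are $h,h',\epsilon,c$ with $|c|\leq h'/2$, and a set $I$ of $k-12$ consecutive indices of free letters in $w_h$, such that
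\begin{equation}\label{eq:event}
B_{h,t}\ \text{ and }\ B'_t=(v_{h',\epsilon i+c})_{(t-1)\ell\leq i\leq t\ell+a}\ \text{ lie in the same $\La$-orbit for all } t\in I.
\end{equation}
Moreover $|c|\geq3\ell$ if $h'=h$ and $\epsilon=1$. There are $O(g^4)$ possibilities for $(h,h',\epsilon,c,I)$. Fix one of them. We bound the probability of \eqref{eq:event}.

By \eqref{eq:add}, the $\La$-orbit of $B'_t$ is determined by the letters having a block which meets $B'_t$ on $A_{h'}$. For $t,t'\in I$, write $t\to t'$ if $h'=h$ and $z_{h,t'}$ is one of these letters. This relation depends only on the indices. Blocks have length at most $2\ell$ and their initial indices are at least $\ell$ apart. So each in-degree and each out-degree of the relation is at most $5$.

Next we count the loops $t\to t$. There are none if $h'\neq h$, and none if $h'=h$ and $\epsilon=1$, since then $3\ell\leq|c|\leq h/2$. If $h'=h$ and $\epsilon=-1$, a loop at $t$ requires the interval $[2(t-1)\ell,\,2(t+1)\ell]$ to contain an integer congruent to $c$ modulo $h$. The union of these intervals over $t\in I$ has length less than $h$, and an integer lies in at most three of them. Hence there are at most three loops.

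It follows that $I$ has a subset $I_0$ of size at least $(k-15)/11$ with no relation $t\to t'$ for $t,t'\in I_0$. Condition on all letters other than the $z_{h,t}$ with $t\in I_0$. This determines the orbit of $B'_t$ for each $t\in I_0$. By Lemma~\ref{lem:letters}(a), at most one value of $z_{h,t}$ puts $B_{h,t}$ in that orbit. Thus \eqref{eq:event} has probability at most $2^{-(k-15)/11}$. Since $g^42^{-(k-15)/11}\to0$ as $g\to\infty$, the lemma follows.
\end{proof}

We fix letters as in Lemma~\ref{lem:random}. Put $b=(k+2)\ell$, and call a repeat \emph{long} if its length is at least $m\ell/2$. Note that $b=o(m)$ and $m=o(g)$.

\begin{corollary}\label{cor:repeats}
The following hold.
\begin{itemize}
\item[(a)] Every repeat has length less than $g/6$.
\item[(b)] Every long repeat on $A_g$ meets a run and lies within distance $b$ of that run. Every run is a union of long repeats.
\item[(c)] The sets $\calL_h$ are pairwise disjoint, and the setwise stabiliser of $A_h$ in $\La$ is $\la w_h\ra$. The repeats on $A_h$ are precisely the paths in $A_h$ which lie in another line of $\calL$.
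\end{itemize}
In particular, distinct lines of $\calL$ share fewer than $g/6$ edges.
\end{corollary}

\begin{proof}
A path of length $b$ within a stretch contains $k$ consecutive blocks. So a repeat has fewer than $b$ edges in each stretch, and in particular contains no whole stretch. Therefore it either has length less than $b$, or meets a run or a joining copy of $P(u_h)$ and lies within distance $b$ of it. Runs have length at most $3m\ell+a$, and the arcs $P(u_h)$ have bounded length. This proves (a) and the first assertion of (b).

A run of kind $j$ has the form $\mu P(x^{jm})$ with $\mu\in F$. The element $\mu x\mu^{-1}$ maps the union of its first $jm-1$ blocks onto the union of its last $jm-1$ blocks. It moves them a distance $\ell<g$, and so does not lie in $\la w_g\ra$. Hence both unions are long repeats, and (b) holds.

By (a), the line $A_h$ is not itself a repeat. This gives the first sentence of (c), and the second follows from it.
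\end{proof}

\begin{proposition}\label{prop:rigid}
If $\sigma\in\Aut(T)$ preserves $\calL_h$ for every $h\in S$, then $\sigma\in\La$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma A_g=A_g$. By Corollary~\ref{cor:repeats}(c), $\sigma$ preserves the union of the long repeats on $A_g$. By part (b) of the same corollary, each component of this union contains exactly one run, and a component containing a run of kind $j$ has length between $jm\ell+a$ and $jm\ell+a+2b$. As $2b<m\ell$, the length of a component determines its kind.

The kinds occur along $A_g$ in the order $\ldots,1,2,3,1,2,3,\ldots$, which no reflection preserves. So $\sigma$ acts on $A_g$ as a translation. The components of kind $1$ form a single $\la w_g\ra$-orbit, so this translation is through a multiple of $g$. Thus $\sigma$ agrees on $A_g$ with a power of $w_g$.

Now let $\sigma$ be arbitrary and let $\mu\in\La$. Then $\sigma\mu A_g=\lambda A_g$ for some $\lambda\in\La$, and the previous argument applies to $\lambda^{-1}\sigma\mu$. Hence $\sigma$ agrees with an element of $\La$ on each line of $\calL_g$. By Lemma~\ref{lem:letters}(b), every $r$-arc lies on such a line. Lemma~\ref{lem:closure} now gives $\sigma\in\La$.
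\end{proof}

\section{The family of graphs}

Let $N$ be the normal closure in $\La$ of $\{w_h\mid h\in S\}$. Since $F\trianglelefteq\La$ and each $w_h\in F$, we have $N\leq F$. Thus $\Delta=T/N$ is a regular cover of $\Sigma$.

\begin{proposition}\label{prop:infinite}
The following hold.
\begin{itemize}
\item[(a)] Each line of $\calL_h$ projects onto a cycle of length $h$ in $\Delta$, and every cycle of $\Delta$ of length at most $5g/3$ arises in this way.
\item[(b)] The group $F/N$ is infinite and residually finite.
\end{itemize}
\end{proposition}

\begin{proof}
Orient the edges of $\Sigma$ and use them as an alphabet $E$, so that a walk in $\Sigma$ spells a word. Let $R$ be the set of words spelt by the projections of the $h$-arcs lying on lines of $\calL_h$, for $h\in S$. The line $\lambda A_h$ is translated through distance $h$ by $\lambda w_h\lambda^{-1}\in F$. So these projections are closed walks, and $R$ is a finite set of cyclically reduced words, closed under inversion and cyclic permutation.

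Suppose that two distinct elements of $R$ have a common initial segment of length $j\geq1$. After applying an element of $F$, we may assume that the corresponding arcs of $T$ begin with the same dart, and hence share their first $j$ edges. They lie on distinct lines of $\calL$, because a line and an initial dart determine the word. So $j<g/6$ by Corollary~\ref{cor:repeats}, and $R$ satisfies $C'(1/6)$.

Attach discs to $\Sigma$ along these closed walks, to obtain a complex with fundamental group $F/N$. Identifying all its vertices gives a presentation complex for $H=\la E\mid R\ra$. Hence $H$ is the free product of $F/N$ with a free group. In particular, a closed walk in $\Sigma$ lifts to a closed walk in $\Delta$ if and only if its word is trivial in $H$.

(a) A cycle of $\Delta$ spells a nonempty cyclically reduced word which is trivial in $H$. If its length is at most $5g/3$, then this word lies in $R$ by Theorem~\ref{thm:sc}(a), and so the cycle is the image of a line of $\calL$. In particular $\Delta$ has no cycle shorter than $g$. Conversely, an $h$-arc on a line of $\calL_h$ projects to a closed $h$-arc of $\Delta$. If this were not a cycle, it would split into two closed arcs, each containing a cycle. That would give $h\geq2g$, which is false.

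(b) As $F/N$ embeds in $H$, it is residually finite by Theorem~\ref{thm:sc}(b). Suppose that $x^j\in N$ for some $j\geq1$. By Theorem~\ref{thm:sc}(a), the axis of $x$ then shares more than $g/2$ edges with some $A\in\calL$. Thus $A$ and $xA$ share more than $g/2-\ell$ edges, so $xA=A$ by Corollary~\ref{cor:repeats}. But the stabiliser of $A$ consists of translations through multiples of an element of $S$, whereas $x$ translates through $\ell<g$. Hence $xN$ has infinite order.
\end{proof}

\begin{construction}\label{cons:graphs}
Choose one vertex of $\Delta$ above each vertex of $\Sigma$. Let $Y$ be the set of nontrivial elements of $F/N$ which move at least one chosen vertex a distance at most $2g$. This set is finite, since $\Delta$ is locally finite and $F/N$ acts freely. Let $K$ be a normal subgroup of finite index in $\La$ such that
$$N\leq K\leq F\qquad\text{and}\qquad (K/N)\cap Y=\emptyset.$$
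Define $\Ga=T/K$.
\end{construction}

\begin{lemma}\label{lem:cycles}
Construction~{\rm\ref{cons:graphs}} yields finite connected regular covers $\Ga$ of $\Sigma$ of arbitrarily large order. In each of them, the lines of $\calL_h$ project onto cycles of length $h$, and these are all the cycles of length at most $5g/3$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:infinite}(b), $F/N$ has subgroups of arbitrarily large finite index which avoid $Y$. These have finite index in $\La/N$, and we may take $K/N$ to be the core in $\La/N$ of any one of them.

Since $K/N$ is normal in $F/N$ and avoids $Y$, its nontrivial elements move every vertex of $\Delta$ a distance greater than $2g$. So cycles of $\Delta$ of length at most $5g/3$ project injectively to $\Ga$, and cycles of $\Ga$ of such length lift to cycles of $\Delta$. The result follows from Proposition~\ref{prop:infinite}(a).
\end{proof}

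\section{Automorphism groups and symmetry properties}

\begin{proposition}\label{prop:aut}
Let $\Ga$ be as in Construction~{\rm\ref{cons:graphs}}. Then $\Aut(\Ga)=\La/K$, and this group is regular on the cycles of length $h$ for each $h\in S$.
\end{proposition}

\begin{proof}
By uniqueness of path lifting, the lines of $T$ which project onto a given cycle of $\Ga$ form one $K$-orbit. Hence, by Lemma~\ref{lem:cycles}, $\calL_h$ is the set of all lines projecting onto cycles of length $h$. An automorphism of $\Ga$ lifts to an automorphism $\sigma$ of its universal cover $T$, and $\sigma$ must then preserve each $\calL_h$. Proposition~\ref{prop:rigid} gives $\sigma\in\La$, and so $\Aut(\Ga)=\La/K$.

This group is transitive on the cycles of length $h$, because $\La$ is transitive on $\calL_h$. By Corollary~\ref{cor:repeats}(c), the stabiliser of the image of $A_h$ is $K\la w_h\ra/K$, which is trivial as $w_h\in K$.
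\end{proof}

The theorems stated in the introduction now follow.

\begin{proof}[Proof of Theorems~{\rm\ref{thm:main}} and~{\rm\ref{thm:spectrum}}]
All our requirements on the size of $g$ depend only on $\Sigma$ and $G$. Thus Theorem~\ref{thm:spectrum} follows from Lemma~\ref{lem:cycles} and Proposition~\ref{prop:aut}. Taking $S=\{g\}$ gives Theorem~\ref{thm:main}.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|l|}
\hline
Type & $\Sigma$ & Vertices & $G$\\
\hline
$1$ & $K_4$ & $4$ & $A_4$\\
$2^1$ & $K_4$ & $4$ & $S_4$\\
$2^2$ & Coxeter graph & $28$ & $\PSL(2,7)$\\
$3$ & Petersen graph & $10$ & $S_5$\\
$4^1$ & Biggs--Smith graph & $102$ & $\PSL(2,17)$\\
$4^2$ & Wong's graph & $234$ & $\PSL(3,3)$\\
$5$ & Wong's graph & $234$ & $\Aut(\PSL(3,3))$\\
\hline
\end{tabular}
\end{center}
\caption{Non-bipartite cubic graphs with an arc-transitive group of each type}\label{tab:cubic}
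\end{table}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:types}}]
Only finitely many types are involved. By Theorem~\ref{thm:main} it suffices to give one pair $(\Sigma,G)$ for each, with $\Sigma$ non-bipartite in cases (a)--(c).

For (a) we use the pairs in Table~\ref{tab:cubic}; see \cite{CN2}. Each of these graphs admits a vertex-transitive group with no subgroup of index $2$, and so is not bipartite. For (b), Conder and Walker \cite{CW} constructed connected tetravalent graphs on which alternating groups act $7$-arc-transitively. These are non-bipartite for the same reason. For (c) we take the Holt graph \cite{Holt}, which has $27$ vertices, with its full automorphism group. For (d), each of the fifteen amalgams is realised by an edge-transitive group on a finite connected cubic graph \cite{Gold}.
\end{proof}

The graphs of Construction~\ref{cons:graphs} are obtained from residual finiteness, and we have no useful upper bound on their order. Counting the vertices in a ball gives a lower bound which is exponential in $g$.

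\begin{question}
For a given symmetry type, is there a constant $C$ such that every girth $g$ which occurs is attained by a graph of that type with at most $C^g$ vertices?
\end{question}

\end{document}
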